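\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb R}
\def\epsilon{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\carre}{\hfill$\Box$\par\addvspace{4mm}}
\newcommand{\step}[2]{\paragraph*{\underline{Step #1:} #2}}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{hyp}{Hypothesis}

\title{Sharp location and flattening of accelerating solutions\\ in integro-differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $u_t=J\ast u-u+f(u)$ with a long-tailed kernel $J$ and a monostable
nonlinearity $f$ which need not be of KPP type. For every such kernel, we prove that the level
sets lie where $G(x)=e^{-(f'(0)+o(1))t}$, $G$ being a resolvent kernel of $J$. One can replace $G$
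by $J$ for the usual kernels, but not in general. We also prove that the solution becomes
uniformly flat and follows the equation $u'=f(u)$, which settles a conjecture of Garnier, Hamel and
Roques for this equation. Lastly, under an integrability condition satisfied by algebraic,
stretched exponential and almost exponential kernels, we determine the solution up to a uniform
error $o(1)$. This locates each level set up to an error $o(1)$ in time.
\end{abstract}

\noindent{\it AMS\/}: 47G20, 45G10, 35B40.

\section{Introduction and main assumptions}

This paper is about the position and the shape, at large times, of the solution of
\be\label{eq:1}
\left\{\begin{array}{l}
u_t=J\ast u-u+f(u),\quad t>0,\ x\in\R,\\
u(0,x)=u_0(x),\quad x\in\R.
\end{array}\right.
\ee
In population dynamics $u$ is a density and $J$ is the law of the dispersal jumps. Slowly decaying
kernels describe rare jumps over long distances, which make invasions accelerate~\cite{KLD,MK}.

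Our standing assumptions are the following. The function $f\in C^1([0,1])$ satisfies
\be\label{hyp:f}
f(0)=f(1)=0,\qquad f>0\hbox{ in }(0,1),\qquad r:=f'(0)>0.
\ee
The KPP condition $f(s)\le rs$ is never assumed. We call a positive function $\psi$
\emph{long-tailed} if $\sup_{|h|\le1}|\psi(x+h)/\psi(x)-1|\to0$ as $|x|\to\infty$, and we assume that
\be\label{hyp:J}
J\hbox{ is continuous, positive, even and long-tailed, and }\int_\R J=1.
\ee
Except in Theorem~\ref{th:flat}, $u_0:\R\to[0,1]$ is continuous, compactly supported and not
identically $0$. For $\lambda\in(0,1)$ we write $E_\lambda(t)=\{x\in\R,\ u(t,x)=\lambda\}$.

Garnier~\cite{Gar} considered kernels which are moreover decreasing in $|x|$, have a finite first
moment and satisfy $J'=o(J)$. He proved that, for large $t$, the points of $E_\lambda(t)$ satisfy
\be\label{eq:gar}
e^{-\rho t}\le J(x)\le e^{-(r-\epsilon)t}.
\ee
The first inequality holds for some large $\rho$ under one of two further hypotheses: either
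$\ln J$ is convex at infinity and $J^{\epsilon_0}\in L^1$ for some $\epsilon_0<1$, or
$|J'/J|=O(1/|x|)$.

The value $\rho=r+\epsilon$ has since been reached in the KPP case, for regular tails.
Finkelshtein, Kondratiev and Tkachov~\cite{FKT,FT} treat kernels lying between two subexponential
densities with equivalent logarithms. Bouin, Garnier, Henderson and Patout~\cite{BGHP} treat the
logistic nonlinearity with a class of asymptotically log-convex kernels. These results locate the
level sets up to an error $o(t)$ in time. Recently Hu~\cite{Hu} reduced the error to $O(1)$ for KPP
nonlinearities and kernels comparable to $|x|^{-\alpha}$, not necessarily monotone. When
$|x|^\alpha J(x)$ converges, he also computed the limit of $u/J$ as $|x|\to\infty$ at fixed time.
For the fractional Laplacian we refer to~\cite{CR}, and to~\cite{RT} for finer asymptotics.

Less is known about the shape of $u$. The simulations in~\cite{Gar} suggest that it flattens, as
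happens for local diffusion with slowly decaying data~\cite{HR} and for the fractional KPP
equation~\cite{RT}. For nonincreasing data, Garnier, Hamel and Roques~\cite{GHR} proved that the
distance between two level sets is unbounded in time, and conjectured that it tends to infinity
\cite[Conjecture~3.2]{GHR}.

Here we obtain the sharp rate and the flattening under \eqref{hyp:f} and \eqref{hyp:J} alone. We
then bring the error in time down to $o(1)$ for a class of kernels containing all the examples
of~\cite{Gar}.

\section{Main results}\label{sec:main}

Let $J^{\ast n}$ be the $n$-fold convolution of $J$, and set
\[
p_t=e^{-t}\sum_{n\ge1}\frac{t^n}{n!}J^{\ast n},\qquad
G=\sum_{n\ge1}\frac{J^{\ast n}}{(1+r)^n}=(1+r)\int_0^\infty e^{-rt}p_t\,dt .
\]
The semigroup generated by $Lv=J\ast v-v$ is $P_tv=e^{-t}v+p_t\ast v$.

Our first result gives the rate of acceleration for all kernels.

\begin{theo}\label{th:rate}
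Assume \eqref{hyp:f} and \eqref{hyp:J}. Let $\lambda\in(0,1)$ and $\epsilon\in(0,r)$. For all
large $t$ and all $x\in\R$,
\be\label{eq:rate}
G(x)\ge e^{-(r-\epsilon)t}\ \Longrightarrow\ u(t,x)>\lambda,\qquad
G(x)\le e^{-(r+\epsilon)t}\ \Longrightarrow\ u(t,x)<\lambda .
\ee
In particular, $E_\lambda(t)\subset G^{-1}\{[e^{-(r+\epsilon)t},e^{-(r-\epsilon)t}]\}$.
\end{theo}

\begin{cor}\label{cor}
\begin{enumerate}
\item[(i)] Theorem~\ref{th:rate} holds with $J$ in place of $G$ if and only if
$\ln G(x)\sim\ln J(x)$ as $|x|\to\infty$.
\item[(ii)] This is the case if $J\ast J\le CJ$, or if $\ln J$ is convex on a half-line
$[\sigma,\infty)$. Hence, under either hypothesis of~\cite{Gar}, \eqref{eq:gar} holds for every
$\rho>r$.
\item[(iii)] There is a kernel, decreasing in $|x|$, with finite first moment and $J'=o(J)$, for
which the first inequality in \eqref{eq:gar} fails for every $\rho$, at arbitrarily large times.
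\end{enumerate}
\end{cor}

Our second result describes the shape of $u$. Let $\Phi'=f(\Phi)$ with $\Phi(0)=1/2$, and let
$T(x)=\inf\{t\ge0,\ u(t,x)\ge1/2\}$.

\begin{theo}\label{th:flat}
Assume \eqref{hyp:f} and \eqref{hyp:J}. Let $u_0:\R\to[0,1]$ be a Borel function, not almost
everywhere $0$, such that $u_0\le C\,J\ast u_0$ for some $C$. Then, as $t\to\infty$,
\be\label{eq:flat}
\sup_{x\in\R,\ |h|\le1}|u(t,x+h)-u(t,x)|\to0
\qquad\hbox{and}\qquad
\sup_{x\in\R}|u(t,x)-\Phi(t-T(x))|\to0 .
\ee
\end{theo}

The condition on $u_0$ holds for compactly supported data. It also holds for monotone data, with
$C=2$. By \eqref{eq:flat}, the distance between $\{u(t,\cdot)\le a\}$ and $\{u(t,\cdot)\ge b\}$
tends to infinity whenever $a<b$. This proves \cite[Conjecture~3.2]{GHR} for
equation~\eqref{eq:1}.

For our last result we assume:

\begin{hyp}\label{H}
There are $M,\delta_0>0$ such that $|f(s)-rs|\le Ms^{1+\delta_0}$ in $[0,1]$. The kernel $J$ is
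nonincreasing in $[0,\infty)$, and
\[
\int_\R\Gamma(y)\,(1+|\ln J(y)|)\,dy<\infty,\qquad\hbox{where}\quad
\Gamma(y)=\sup_{z\ge|y|}\frac{J(y)J(z)}{J(z+|y|)} .
\]
\end{hyp}

For $\lambda\in(0,1)$ we set
\[
w_\lambda=\lambda\exp\int_0^\lambda\Big(\frac r{f(s)}-\frac1s\Big)ds ,
\]
and we call $\Theta:(0,\infty)\to(0,1)$ the inverse of $\lambda\mapsto w_\lambda$. Then
$t\mapsto\Theta(we^{rt})$ solves $u'=f(u)$, and $\Theta(w)\sim w$ as $w\to0$. If $f(s)=rs(1-s)$,
then $\Theta(w)=w/(1+w)$.

\begin{theo}\label{th:exact}
Assume \eqref{hyp:f}, \eqref{hyp:J} and Hypothesis~\ref{H}. Then
$\kappa=\int_0^\infty\!\int_\R e^{-rs}u(s,x)\,dx\,ds$ is finite, and
\be\label{eq:exact}
\sup_{x\in\R}\Big|u(t,x)-\Theta\Big(\kappa\,\frac{e^{rt}p_t(x)}{t}\Big)\Big|\to0
\quad\hbox{as }t\to\infty .
\ee
In particular $t^{-1}e^{rt}p_t(x_\lambda(t))\to w_\lambda/\kappa$ for any choice of
$x_\lambda(t)\in E_\lambda(t)$.
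\end{theo}

Thus the initial condition is remembered only through $\kappa$. Notice also the factor $1/t$: the
solution of the linearized equation has the size of $e^{rt}p_t$, and is too large by a factor of
order $t$.

\section{Case studies}\label{sec:cases}

In this section $f$ is as in Hypothesis~\ref{H}, $J$ is nonincreasing in $[0,\infty)$, and
$x_\lambda(t)$ is any point of $E_\lambda(t)$. We write $m_2=\int y^2J(y)\,dy$. The formulas below
are proved in Section~\ref{sec:proofcases}.

\begin{itemize}
\item Let $|J'/J|=O(1/|x|)$ and $\int J(y)\ln(2+|y|)\,dy<\infty$. This includes all the kernels
satisfying the second hypothesis of~\cite{Gar}. Then
\be\label{eq:alg}
J(x_\lambda(t))\sim\frac{w_\lambda}{\kappa}\,e^{-rt}.
\ee
For instance, if $J(x)\sim C|x|^{-\alpha}$ with $\alpha>1$, then
$|x_\lambda(t)|\sim(C\kappa/w_\lambda)^{1/\alpha}e^{rt/\alpha}$.

\item Let $J(x)=Ce^{-\beta|x|^\alpha}$ for large $|x|$, with $0<\alpha<1$. Then
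\be\label{eq:wei}
\beta|x_\lambda(t)|^\alpha=rt+\ln\frac{C\kappa}{w_\lambda}
+(1+o(1))\,\frac{m_2\,\alpha^2\beta^{2/\alpha}}{2}\,r^{2-2/\alpha}\,t^{3-2/\alpha}+o(1).
\ee

\item Let $J(x)=Ce^{-\alpha|x|/\ln|x|}$ for large $|x|$, with $\alpha>0$. Then
\be\label{eq:log}
\frac{\alpha|x_\lambda(t)|}{\ln|x_\lambda(t)|}=rt+(1+o(1))\,\frac{m_2\,\alpha^2\,t}{2(\ln t)^2}.
\ee
\end{itemize}

By \eqref{eq:wei}, the rule $J(x)\approx e^{-rt}$ is correct up to a bounded time shift exactly
when $\alpha\le2/3$. The same threshold and the analogous correction were found by Dyszewski,
Gantert and H\"ofelsauer~\cite{DGH} for the maximum of a branching random walk.

\section{Proofs of the Theorems}

We set $K=\max|f'|$ and extend $f$ by $0$ on $[1,\infty)$. The letters $c,C$ denote positive
constants which may change from line to line. We use the comparison principle for bounded sub- and
supersolutions, which follows from Gronwall's lemma (see also~\cite{Yag}). It gives $0<u\le1$ for
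$t>0$, and
\[
-u\le u_t\le1+K,\qquad P_su(t,\cdot)\le u(t+s,\cdot)\le e^{Ks}P_su(t,\cdot).
\]

\subsection{Preliminary estimates}

Since $J$ is long-tailed, for every $\epsilon>0$ there is $c_\epsilon>0$ such that
\be\label{eq:slow}
J(x+y)\ge c_\epsilon e^{-\epsilon|y|}J(x)\quad\hbox{for all }x,y\in\R .
\ee
Being also integrable, $J$ tends to $0$ at infinity. So there are arbitrarily large $R$ with
$J(R)=\min_{[-R,R]}J$. For such an $R$ we write
\[
J=J_1+J_2,\qquad J_2(y)=J(\max(|y|,R)).
\]
Then $J_1\ge0$ is supported in $[-R,R]$, and
\be\label{eq:J2}
|J_2(x+h)-J_2(x)|\le\eta_RJ_2(x)\quad\hbox{for }x\in\R,\ |h|\le1,
\ee
where $\eta_R\to0$ as $R\to\infty$. Both \eqref{eq:slow} and \eqref{eq:J2} are preserved by
convolution with a nonnegative measure.

\begin{lem}\label{lem:lin}
The function $G$ is bounded, continuous and long-tailed, and $J/(1+r)\le G$, $J\ast G\le(1+r)G$.
Moreover $\sup_{x\in\R,|h|\le1}|p_t(x+h)/p_t(x)-1|\to0$ as $t\to\infty$.
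\end{lem}

\noindent{\bf Proof.}
Boundedness, continuity and the two inequalities are read off the series. Expand
$J^{\ast n}=(J_1+J_2)^{\ast n}$. Every term except $J_1^{\ast n}$ satisfies \eqref{eq:J2}. The
terms $J_1^{\ast n}$ contribute at most $C(1+r)^{-|x|/R}$ to $G(x)$, which is $o(J(x))$ by
\eqref{eq:slow}. As $R$ is arbitrary, $G$ is long-tailed.

Likewise $p_t=a_t+b_t$, where $a_t=e^{-t}\sum_{n\ge1}t^nJ_1^{\ast n}/n!$ and $b_t$ satisfies
\eqref{eq:J2}. The terms with exactly one factor $J_2$ give $b_t\ge tJ_2\ast a_t$. Since $J_1$ has
compact support, $J_2\ast J_1\ge c_RJ_1$ for some $c_R>0$. Hence $a_t\le b_t/(c_Rt)$, and the last
claim follows.\carre

\begin{lem}\label{lem:growth}
Let $u_0$ be as in Theorem~\ref{th:flat}. For any $\rho\in(0,r)$ and $\lambda\in(0,1)$ there is
$c>0$ such that
\be\label{eq:growth}
u(t,x)\ge\min\big(\lambda,\ c\,e^{\rho(t-s)}u(s,x)\big)\quad\hbox{for }t\ge s\ge0,\ x\in\R.
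\ee
Moreover, there is $C$ such that
\be\label{eq:harnack}
u(t,x+h)\le C\,u(t,x)\quad\hbox{for }t\ge1,\ x\in\R,\ |h|\le1.
\ee
\end{lem}

\noindent{\bf Proof.}
Let $A=J\ast u$. We first show that
\be\label{eq:growthA}
u(t,x)\ge\min\big(\lambda,\ c\,e^{\rho(t-s)}A(s,x)\big)\quad\hbox{for }t\ge s+1 .
\ee
Take $\mu\in(0,r-\rho)$ with $f(\xi)>\mu\xi$ on $(0,\lambda]$. Let $g'=f(g)-\mu g$ with
$g(0)=\lambda$. This function is increasing, $g(-\infty)=0$ and $g'\le Kg$. Since $g'/g\to r-\mu$
at $-\infty$, there is $c_1\in(0,1]$ such that $g(\sigma+\tau)\ge c_1e^{\rho\tau}g(\sigma)$
whenever $\sigma\le\sigma+\tau\le0$. Take $\epsilon>0$ with
$\int J(z)e^{-K\epsilon|z|}dz\ge1-\mu$. For any $\sigma_0$ and $x$, the function
$\underline u(\tau,y)=g(\sigma_0+\tau-\epsilon|y-x|)$ satisfies
$L\underline u\ge-\mu\underline u$, so it is a subsolution. By \eqref{eq:slow}, for some
$c_2\in(0,\lambda]$,
\[
u(s+1,y)\ge e^{-1}A(s,y)\ge c_2A(s,x)e^{-\rho\epsilon|y-x|}.
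\]
If $\sigma_0\le0$ is defined by $g(\sigma_0)=c_1c_2A(s,x)$, then
$\underline u(0,\cdot)\le u(s+1,\cdot)$. Hence $u(s+1+\tau,x)\ge g(\sigma_0+\tau)$, which gives
\eqref{eq:growthA}.

We next show that $u\le CA$ everywhere. Fix $\rho\in(0,r)$ with $\rho\ge r-1/2$. Apply
\eqref{eq:growthA} at the points of $[x-1,x+1]$ together with \eqref{eq:slow}, and use
$A_t\ge-A$ when $t\le s+1$. This gives $c_3>0$ such that
\be\label{eq:AA}
A(t,x)\ge c_3\min\big(1,e^{\rho(t-s)}A(s,x)\big)\quad\hbox{for }t\ge s\ge0 .
\ee
Choose $\delta>0$ with $f(\xi)\le(r+1/4)\xi$ on $[0,\delta]$. Fix $x$, and let $t_x$ be the first
time at which $u(t,x)\ge\delta$. If $t\le t_x$ and $A(t,x)<c_3$, then \eqref{eq:AA} and
$u_0\le CA(0,\cdot)$ yield
\[
u(t,x)\le e^{(r-3/4)t}u_0(x)+\int_0^te^{(r-3/4)(t-s)}A(s,x)\,ds\le CA(t,x).
\]
The same bound is trivial if $A(t,x)\ge c_3$. In particular $A(t_x,x)\ge\delta/C$. By
\eqref{eq:AA}, $A(t,x)\ge c$ for $t\ge t_x$, and the claim follows.

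Now \eqref{eq:growth} follows from \eqref{eq:growthA} if $t\ge s+1$, and from $u_t\ge-u$
otherwise. Finally, from $A-u\le u_t\le A+Ku$, $u\le CA$, $A_t\ge-A$ and \eqref{eq:slow}, we get
\[
u(t,x+h)\le e^K\Big(u(t-1,x+h)+\int_{t-1}^tA(s,x+h)\,ds\Big)
\le C\int_{t-1}^tA(s,x)\,ds\le Cu(t,x).
\]
This is \eqref{eq:harnack}.\carre

\subsection{Proofs of Theorem~\ref{th:rate} and Corollary~\ref{cor}}

\step{1}{the first implication in \eqref{eq:rate}}
Let $r-\epsilon<\rho'<\rho<r$ and $V(x)=\int_0^\infty e^{-\rho's}u(s,x)\,ds$. Since
$u(s,\cdot)\ge p_s\ast u_0$ and $G$ is long-tailed,
\[
V\ge(1+r)^{-1}G\ast u_0\ge cG .
\]
Suppose that $u(t,x)\le\lambda$. By \eqref{eq:growth}, used with a level larger than $\lambda$, we
have $u(s,x)\le Ce^{-\rho(t-s)}$ for $s\le t$. Also $u(s,x)\le1$ for $s\ge t$. Thus
$V(x)\le Ce^{-\rho't}$, and $G(x)<e^{-(r-\epsilon)t}$ if $t$ is large.

\step{2}{the second implication in \eqref{eq:rate}}
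Let $\psi>0$ be bounded, continuous and long-tailed, with $J\ast\psi\le C\psi$. We prove that for
every $\rho>r$ there is $c>0$ such that
\be\label{eq:upper}
u(t,x)\ge\lambda\ \Longrightarrow\ \psi(x)\ge c\,e^{-\rho t}.
\ee
By Lemma~\ref{lem:lin} this applies to $\psi=G$, which will complete the proof of the theorem. As
in~\cite{HR,BGHP}, the barrier is built from an ordinary differential equation.

Take $\mu>0$ and $\gamma\in(0,1)$ with $r+\mu<\gamma\rho$. Let $g'=f(g)+\mu g$ with $g(0)=1$. Then
$\mu\le g'/g\le K+\mu$, and $g'/g<\gamma\rho$ outside a bounded interval. Hence
$g(\sigma+\tau)\le Ce^{\gamma\rho\tau}g(\sigma)$ for all $\sigma\in\R$ and $\tau\ge0$. Set
\[
\overline u(t,x)=g\big(t+t_0+\rho^{-1}\ln\psi(x)\big).
\]
With $m_R=\int_{|y|>R}J$, H\"older's inequality gives
\[
\int_{|y|>R}J(y)\frac{\overline u(t,x-y)}{\overline u(t,x)}\,dy
\le m_R+C\int_{|y|>R}J(y)\Big(\frac{\psi(x-y)}{\psi(x)}\Big)^\gamma dy
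\le m_R+Cm_R^{1-\gamma}.
\]
Fix $R$ so that this is at most $\mu/2$. Since $\psi$ is long-tailed and $\ln g$ is Lipschitz,
the integral over $|y|\le R$ is at most $1+\mu/2$ for $|x|\ge x_0$, where $x_0$ does not depend on
$t$ or $t_0$. So $L\overline u\le\mu\overline u$, that is,
$\overline u_t\ge L\overline u+f(\overline u)$, for $|x|\ge x_0$. Take $t_0$ so large that
$\overline u(0,\cdot)\ge1$ on $[-x_0,x_0]$ and on the support of $u_0$. Then $\min(1,\overline u)$
is a supersolution, so $u\le\overline u$. This gives \eqref{eq:upper}.\carre

\paragraph*{\underline{Proof of Corollary~\ref{cor}}}
(i) Sufficiency is clear from $G\ge J/(1+r)$ and Theorem~\ref{th:rate}. Conversely, assume that
\eqref{eq:rate} holds for $J$. For large $|x|$ and $t=|\ln G(x)|/(r-\epsilon)$ we have
$u(t,x)>\lambda$, hence $|\ln J(x)|\le\frac{r+\epsilon}{r-\epsilon}|\ln G(x)|$. Together with
$G\ge J/(1+r)$, this gives $\ln G\sim\ln J$.

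(ii) If $J\ast J\le CJ$, apply \eqref{eq:upper} with $\psi=J$. This covers the case
$|J'/J|=O(1/|x|)$, see~\cite{Gar}. If $\varphi=-\ln J$ is concave on $[\sigma,\infty)$, with
$\sigma>0$, it suffices to show that $\psi=J^\gamma$ is admissible for every $\gamma\in(0,1)$. Here
$J$ is eventually nonincreasing, so $J(z)\le CJ(y)$ when $|z|\ge|y|$. Hence, for large $x$,
\[
J\ast J^\gamma(x)=\int_{y<x/2}\big[J(y)J(x-y)^\gamma+J(x-y)J(y)^\gamma\big]dy
\le C\int_{y<x/2}J(y)J(x-y)^\gamma dy .
\]
For $y\le\sigma/(1-\gamma)$ we have $J(x-y)\le CJ(x)$. For $\sigma/(1-\gamma)\le y\le x/2$,
concavity gives $\gamma(\varphi(x)-\varphi(x-y))\le\varphi(y)-\varphi((1-\gamma)y)$, so the
integrand is at most $J((1-\gamma)y)J(x)^\gamma$. Thus $J\ast J^\gamma\le CJ^\gamma$.

(iii) Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on
$[3/2,\infty)$. Let $x_1=2$, $x_{n+1}=e^{x_n}$, and
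\[
J(x)=c\,(1+|x|)^{-3}\exp\Big(-\sum_n\sqrt{x_n}\,\chi(|x|/x_n)\Big),
\]
where $c$ normalizes the mass. This kernel has the required properties. Moreover
$J(x_n)\ge x_n^{-C}$, while $J(3x_n/2)\le Ce^{-\sqrt{x_n}}$. On the other hand
\[
G(3x_n/2)\ge c\,J\ast J(3x_n/2)\ge c\,J(x_n)^2\ge c\,x_n^{-2C}.
\]
By Theorem~\ref{th:rate}, $u(t_n,3x_n/2)>\lambda$ for $t_n=C'\ln x_n$, if $C'$ and $n$ are large.
Hence $E_\lambda(t_n)$ contains a point $x>3x_n/2$, at which $J(x)\le C\exp(-e^{t_n/(2C')})$.\carre

\subsection{Proof of Theorem~\ref{th:flat}}

We first prove flatness where $u$ is small. We then extend it to all levels by sliding in time, in
the spirit of~\cite{BN}. Throughout, $|h|\le1$, and all estimates are uniform in $h$.

\step{1}{flatness at small levels}
Let $d(t,x)=|u(t,x+h)-u(t,x)|/u(t,x)$. By \eqref{eq:harnack}, $d\le C_0$ for $t\ge1$. We claim that
\[
\omega:=\lim_{\delta\to0}\ \limsup_{t\to\infty}\ \sup\{d(t,x),\ u(t,x)\le\delta,\ |h|\le1\}=0,
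\]
with the convention $\sup\emptyset=0$. Suppose that $\omega>0$, and fix $R$ with
$\eta_R\le\omega/4$. By \eqref{eq:harnack} there are $m,B>0$ such that $J_2\ast u\ge mu$ and
$J_1\ast u\le Bu$ for $t\ge1$. Using \eqref{eq:J2}, we get for each $x$ and almost every $t$
\[
d_t\le\int J_1(y)\frac{u(t,x-y)}{u(t,x)}\big(d(t,x-y)-d(t,x)\big)dy
+(\eta_R-d)\frac{J_2\ast u}{u}+\Big(f'(\xi)-\frac{f(u)}u\Big)d,
\]
where $\xi$ lies between $u(t,x)$ and $u(t,x+h)$.

Let $0<\epsilon\le\omega/2$ satisfy $(2B+1)\epsilon\le m\omega/8$. By \eqref{eq:harnack} there
are $\delta_1>0$ and $t_1\ge1$ such that, if $t\ge t_1$ and $u(t,x)\le\delta_1$, then the last term
is at most $\epsilon$ and $d(t,x-y)\le\omega+\epsilon$ for $|y|\le R$. If in addition
$d(t,x)\ge\omega-\epsilon$, then
\[
d_t\le2B\epsilon-m\omega/4+\epsilon\le-m\omega/8 .
\]
Let $S=8C_0/(m\omega)$. If $t\ge t_1+S$ and $u(t,x)\le\delta_1e^{-S}$, then
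$u(\cdot,x)\le\delta_1$ on $[t-S,t]$, and so $d(t,x)\le\omega-\epsilon$. This contradicts the
definition of $\omega$.

Thus $\omega=0$. Using \eqref{eq:harnack}, it follows that $u(t,x-y)/u(t,x)\to1$ locally uniformly
in $y$ as $t\to\infty$ and $u(t,x)\to0$, so that $\liminf Lu/u\ge0$ in this limit. Hence, given
$s_0>0$, there are $\delta\in(0,1/2)$ and $t_0$ such that $u_t\ge ru/2$ and
$u(t,x+h)\le e^{rs_0/4}u(t,x)$ whenever $t\ge t_0$ and $u(t,x)\le\delta$. In particular, after time
$t_0$, $u(\cdot,x)$ can only cross the level $\delta$ upwards. Therefore
\be\label{eq:small}
t\ge t_0,\quad s\ge s_0,\quad u(t+s,x)\le\delta\ \Longrightarrow\
u(t,x+h)\le e^{-rs_0/4}u(t+s,x).
\ee

\step{2}{the levels close to $1$}
Define $N_s(t,x)=u(t,x+h)-u(t+s,x)$ and
\[
\mathcal S=\Big\{s>0,\ \limsup_{t\to\infty}\ \sup_{x\in\R,\,|h|\le1}N_s(t,x)\le0\Big\}.
\]
Let $a=r/4$ and $\epsilon_*=a^2/(4+4a)$. Since $f'(1)\le0$, there is $\lambda_*\in[1/2,1)$ with
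$f'\le\epsilon_*$ on $[\lambda_*,1]$. We claim that $s\in\mathcal S$ as soon as, for some $t_2$,
\be\label{eq:crit}
t\ge t_2,\quad u(t+s,x)\le\lambda_*\ \Longrightarrow\ N_s(t,x)\le0 .
\ee
Indeed, for $t\ge t_2$ the function $N=\max(N_s,0)$ then satisfies $N_t\le LN+\epsilon_*N$ and
$N(t,x)\le u(t+s,x)$. Write $t-t_2=(1+a)\tau$ and $v=u(t_2+s,\cdot)$. Then
\[
N(t,\cdot)\le e^{a^2\tau/4}P_{(1+a)\tau}v\le e^{3a^2\tau/4}(P_\tau v)^{1/2}.
\]
The second bound is the Cauchy--Schwarz inequality in the series defining $P_{(1+a)\tau}v$. It uses
$0\le J^{\ast n}\ast v\le1$ and the identity $\sum_n\alpha_n^2/\beta_n=e^{a^2\tau}$, where
$(\alpha_n)$ and $(\beta_n)$ are the Poisson laws with means $(1+a)\tau$ and $\tau$.

Now suppose that $N(t,x)\ge\nu>0$. Then $u(t+s,x)\le1-\nu$, and \eqref{eq:growth} with $\rho=2a$
gives
\[
P_\tau v(x)\le u(t+s-a\tau,x)\le C_\nu e^{-2a^2\tau}.
\]
Hence $\nu\le C_\nu^{1/2}e^{-a^2\tau/4}$, which bounds $t$ in terms of $\nu$. This proves the claim.

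\step{3}{sliding}
If $t\ge1$ and $u(t+s,x)\le\lambda_*$, then \eqref{eq:harnack} and \eqref{eq:growth} give
$u(t,x+h)\le Ce^{-rs/2}u(t+s,x)$. By Step~2, $\mathcal S$ contains all large $s$. Since $u_t$ is
bounded, $\mathcal S$ is closed in $(0,\infty)$.

Suppose that $s=\inf\mathcal S>0$, so that $s\in\mathcal S$. Take $\delta$ and $t_0$ as in Step~1
with $s_0=s/2$, and let $\lambda'=(1+\lambda_*)/2$. Consider a point where
$\delta\le u(t+s,x)\le\lambda'$ and $t$ is large. By \eqref{eq:growth} there are $S$, independent
of this point, and $t'\in[t-S,t]$ such that $u(t'+s,x)=\delta$. By \eqref{eq:small}, the function
$D=-N_s$ satisfies $D(t',x)\ge\delta(1-e^{-rs/8})$. Moreover $D_t=J\ast D-D+bD$ with $|b|\le K$,
and $J\ast D\ge-o(1)$ uniformly in $x$ because $s\in\mathcal S$. Integrating from $t'$ to $t$, we
find $c_*>0$ such that, for all large $t$,
\be\label{eq:gap}
\delta\le u(t+s,x)\le\lambda'\ \Longrightarrow\ N_s(t,x)\le-c_* .
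\ee

Take $s'\in[s/2,s)$ with $(1+K)(s-s')\le\min(c_*,\lambda'-\lambda_*)$. Let $t$ be large and
$u(t+s',x)\le\lambda_*$. If $u(t+s',x)\le\delta$, then $N_{s'}(t,x)\le0$ by \eqref{eq:small}.
Otherwise $\delta\le u(t+s,x)\le\lambda'$, and $N_{s'}(t,x)\le0$ by \eqref{eq:gap}. So $s'$
satisfies \eqref{eq:crit}, and $s'\in\mathcal S$, a contradiction.

Thus $\inf\mathcal S=0$. As $u_t$ is bounded, the first limit in \eqref{eq:flat} follows. By
dominated convergence,
\be\label{eq:Lu}
\|Lu(t,\cdot)\|_\infty\to0\quad\hbox{as }t\to\infty .
\ee

\step{4}{the profile}
By \eqref{eq:growth}, $T(x)$ is finite. Let $\epsilon>0$. By \eqref{eq:growth} again, there is $S$
such that $u(t,x)$ and $\Phi(t-T(x))$ are both at least $1-\epsilon$ if $t\ge T(x)+S$, and both at
most $\epsilon$ if $t\le T(x)-S$. If $|t-T(x)|\le S$ and $t$ is large, then $u(T(x),x)=1/2$. In
this case \eqref{eq:Lu} and Gronwall's lemma give $|u(t,x)-\Phi(t-T(x))|\le\epsilon$.\carre

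\subsection{Proof of Theorem~\ref{th:exact}}

We set $q_t=p_t/t$, $W(t,x)=e^{rt}q_t(x)$ and $\zeta=u/W$. The aim is to show that $\zeta$ is close
to $\kappa$ where $W$ is small. We isolate the largest jump, as is classical for heavy
tails~\cite{FKZ}. The point is that the other jumps can be controlled without knowing the
asymptotics of $p_t$.

\step{1}{the largest jump}
Let $\Pi_t$ be the law of a Poisson process $\{y_1,\dots,y_n\}$ on $\R$ with intensity $tJ(y)dy$.
We denote probabilities and expectations by the same letter. Put $Y=\sum y_i$ and, given $x$,
$z=x-Y$. In $J^{\ast(n+1)}(x)$, each of the $n+1$ variables is equally likely to be the largest.
Therefore
\be\label{eq:q}
q_t(x)=\Pi_t\big[J(z);\ y_i<z\hbox{ for all }i\big].
\ee
Let $Q_{t,x}$ be the probability with density $J(z)\mathbf 1_{\{y_i<z\ \forall i\}}/q_t(x)$ with
respect to $\Pi_t$. Let $\pi_m$ be the density of the expected number of ordered $m$-tuples of
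distinct points under $Q_{t,x}$. Removing $m$ points from the integrals in \eqref{eq:q} gives
\be\label{eq:pi}
\pi_m(a_1,\dots,a_m)=t^m\prod_jJ(a_j)\ \frac{q_t(x')}{q_t(x)}\ Q_{t,x'}\big(z>\max_ja_j\big),
\qquad x'=x-\sum_ja_j .
\ee
We claim that
\be\label{eq:dom}
\pi_m(a_1,\dots,a_m)\le t^m\prod_j\Gamma(a_j)\quad\hbox{if }x\ge0 .
\ee
To see this, write the numerator of \eqref{eq:pi} as an expectation under $\Pi_t$. Merge the
positive $a_j$ into $z$ one at a time, using $J(a_j)J(z)\le\Gamma(a_j)J(z+a_j)$. Increasing $z$
preserves the constraints $y_i<z$. For the other $a_j$, use $J\le\Gamma$. This bounds the numerator
by $t^m\prod\Gamma(a_j)\,q_t(x'')$, where $x''=x+\sum_{a_j<0}|a_j|\ge x$. Convolutions of even
densities which are nonincreasing in $|x|$ have the same property. So $q_t(x'')\le q_t(x)$, which
proves \eqref{eq:dom}.

For $x\ge0$, define $k,\tilde k\ge0$ by
\[
k(t,x,y)=\frac{\pi_1(y)}{t}\le\Gamma(y),\qquad
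k(t,x,y)+\tilde k(t,x,y)=J(y)\frac{q_t(x-y)}{q_t(x)} .
\]
Extend both to $x<0$ by the symmetry $(x,y)\mapsto(-x,-y)$. For even $g\ge0$ we have
\be\label{eq:kk}
\partial_t\ln q_t(x)=\int k(t,x,y)\,dy-1,\qquad
\int\tilde k(t,x,y)g(x-y)\,dy=\frac1t\,Q_{t,|x|}[g(Y);\ n\ge1].
\ee
The first identity holds because, for $x\ge0$, differentiating the power series $e^tq_t(x)$ gives
$\partial_t\ln(e^tq_t(x))=Q_{t,x}[n]/t$. For the second, note that
$x'\mapsto tq_t(x')Q_{t,x'}(z\le y)$ is the density of $Y$ under $\Pi_t$ on the event
$\{n\ge1,\ \max y_i\le y\}$. Multiply it by $J(y)g(x')$ at $x'=x-y$ and integrate in $y$.

Next, let
\[
\Delta_s(y)=\sup_{t\ge s,\ x\in\R}\Big|\ln\frac{q_t(x-y)}{q_t(x)}\Big| .
\]
By Lemma~\ref{lem:lin}, $\Delta_s(y)\to0$ as $s\to\infty$. The function $\Gamma$ is bounded,
because it is integrable, bounded on $[-1,1]$, and $\Gamma(y-h)\ge c\,\Gamma(y)$ for
$0\le h\le1\le y$. Since $q_t$ is the convolution of $J$ with a nonnegative measure,
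\[
e^{\Delta_s(y)}\le\sup_{z\in\R}\frac{J(z)}{J(z+|y|)}
\le\max\Big(\frac{\Gamma(y)}{J(y)},\frac{J(0)}{J(2y)}\Big)\le\frac{J(0)\Gamma(y)}{J(y)^2}.
\]
Hence $\Delta_s\le C(1+|\ln J|)$, and Hypothesis~\ref{H} gives $\int\Gamma\Delta_s\to0$. Moreover,
by \eqref{eq:kk},
\[
\int Je^{-\Delta_t}-1-\frac1t\le\partial_t\ln q_t(x)\le\int\min(\Gamma,Je^{\Delta_t})-1 .
\]
Both bounds tend to $0$, so that
\be\label{eq:Wt}
\partial_t\ln W(t,x)\to r\quad\hbox{as }t\to\infty,\hbox{ uniformly in }x .
\ee
We fix $t_1\ge1$ such that $\partial_t\ln W\ge3r/4$ for $t\ge t_1$, and such that
$\Delta:=\Delta_{t_1}$ satisfies $\int\Gamma\Delta<r/4$.

\step{2}{the contribution of $\tilde k$ is integrable in time}
We prove that there is $S\in L^1(t_1,\infty)$ with
\be\label{eq:S}
\int\tilde k(t,x,y)\min\Big(1,\frac1{W(t,x-y)}\Big)dy\le S(t)\quad\hbox{for }t\ge t_1,\ x\in\R .
\ee
Let $b=rt/4$. We have $W(t,Y)\ge W(t,0)e^{-\sum\Delta(y_i)}$ and $W(t,0)\ge ce^{3b}$. By
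\eqref{eq:kk}, the left side of \eqref{eq:S} is at most
\[
t^{-1}\Big(Ce^{-b}+Q_{t,|x|}\big(\textstyle\sum\Delta(y_i)>2b\big)\Big).
\]
We estimate this probability by the truncation of Fuk and Nagaev~\cite{FN}. Set
$v(t)=t\int\Gamma\min(1,\Delta/b)^2$. Assume that $0<v<1$, and define $\theta>0$ by
$e^{\theta b}=1/v$. By \eqref{eq:dom}, some $\Delta(y_i)$ exceeds $b$ with probability at most
$v$. Expanding the product and using \eqref{eq:dom} again,
\[
Q_{t,|x|}\Big[\prod(1+g(y_i))\Big]\le\exp\Big(t\int\Gamma g\Big)\quad\hbox{for all }g\ge0 .
\]
We take $g=(e^{\theta\Delta}-1)\mathbf 1_{\{\Delta\le b\}}$. Then
$g\le\theta\Delta+e^{\theta b}\min(1,\Delta/b)^2$, so that $t\int\Gamma g\le\theta b+1$. Markov's
inequality gives
\[
Q_{t,|x|}\big(\textstyle\sum\Delta(y_i)>2b\big)\le v+e^{-2\theta b+\theta b+1}=(1+e)\,v .
\]
This bound is trivial if $v\ge1$ or $v=0$. Finally
$\int_0^\infty v(t)\,dt/t=(8/r)\int\Gamma\Delta<\infty$, which proves \eqref{eq:S}.

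\step{3}{the tail at a fixed time}
Let $\kappa(t)=\int_0^te^{-rs}\|u(s,\cdot)\|_{L^1}ds$. We show that, for each $t>0$,
\be\label{eq:tail}
\zeta(t,x)\to\kappa(t)\quad\hbox{as }|x|\to\infty .
\ee
For algebraic kernels and KPP nonlinearities, this is essentially \cite[Theorem~1.4]{Hu}.

For $x\ge0$ and $y\le x/2$ we have $J(y)J(x-y)\le\Gamma(y)J(x)$. Hence $J\ast J\le CJ$ and
$J^{\ast n}\le C^nJ$. It follows that $u/J$ is bounded on bounded time intervals. Since
$q_t\ge e^{-t}J$, so is $\zeta$. Now let $|g|\le CJ$ and $\ell\in\R$. Write
$J\ast g(x)=\int_{y<x/2}[g(y)J(x-y)+J(y)g(x-y)]\,dy$ for $x>0$, and symmetrically for $x<0$.
Dominated convergence gives
\[
\limsup_{|x|\to\infty}\Big|\frac{J\ast g}{J}-\int g-\ell\Big|
\le\limsup_{|x|\to\infty}\Big|\frac gJ-\ell\Big| .
\]
In particular $J^{\ast n}/J\to n$, whence $q_t/J\to1$. The function $\ell(t)=e^{rt}\kappa(t)$
solves $\ell'=r\ell+\|u\|_{L^1}$ with $\ell(0)=0$. Divide the integrated form of \eqref{eq:1} by
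$J$ and apply Fatou's lemma. We find that $E(t)=\limsup_{|x|\to\infty}|u(t,x)/J(x)-\ell(t)|$
satisfies $E(t)\le(2+r)\int_0^tE$. So $E=0$, and \eqref{eq:tail} follows.

\step{4}{a representation of $\zeta$ where $W$ is small}
By \eqref{eq:1} and \eqref{eq:kk},
\be\label{eq:zeta}
\zeta_t=\int k(t,x,y)\big(\zeta(t,x-y)-\zeta(t,x)\big)dy
+\int\tilde k(t,x,y)\zeta(t,x-y)\,dy+\Big(\frac{f(u)}u-r\Big)\zeta .
\ee
Let $t\ge t_0\ge t_1$, and assume that $\zeta\le Z$ in $[t_0,t]\times\R$, with $Z\ge1$. As
$u\le1$, we have $\zeta\le Z\min(1,1/W)$ there. So the second term on the right of \eqref{eq:zeta}
lies between $0$ and $ZS$.

Let $(X_\sigma)_{0\le\sigma\le t-t_0}$ start from $x$ and jump from $X$ to $X-y$ at rate
$k(t-\sigma,X,y)\,dy$. Since $k\le\Gamma$, this process can be built by thinning a Poisson process
$(\sigma_i,a_i)$ with intensity $\Gamma(a)\,d\sigma\,da$. By the law of large numbers,
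\[
\mathcal M=\sup_{\sigma\ge0}\Big(\sum_{\sigma_i\le\sigma}\Delta(a_i)-\frac{r\sigma}2\Big)
\]
is almost surely finite. Its law does not depend on $t_0$, $t$ or $x$. By the choice of $t_1$,
\be\label{eq:WX}
W(t-\sigma,X_\sigma)\le W(t,x)\,e^{\mathcal M-r\sigma/4}.
\ee
Suppose that $ZW(t,x)\le\omega<1$. Stop $X$ as soon as
$ZW(t-\sigma,X_\sigma)>\sqrt\omega\,e^{-r\sigma/4}$. By \eqref{eq:WX}, this happens with
probability at most $\mathbb P(\mathcal M>|\ln\omega|/2)$. Before stopping, we have
$u\le\sqrt\omega\,e^{-r\sigma/4}$ along the path, and $|f(u)/u-r|\le Mu^{\delta_0}$. Dynkin's
formula applied to \eqref{eq:zeta} therefore gives
\be\label{eq:rep}
\big|\zeta(t,x)-\mathbb E\,\zeta(t_0,X_{t-t_0})\big|\le Z\Big(\epsilon(\omega)+\int_{t_0}^\infty S\Big).
\ee
Here $\epsilon(\omega)=\mathbb P(\mathcal M>|\ln\omega|/2)+4M\omega^{\delta_0/2}/(r\delta_0)$
tends to $0$ with $\omega$.

\step{5}{$\zeta$ is bounded for large $t$}
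Since $\Theta(w)\sim w$ at $0$ and $\Theta<1$, there is $C_*\ge1$ such that every solution of
$v'=f(v)$ in $[0,1]$ satisfies $v(s)\le C_*e^{rs}v(0)$ for $s\ge0$. Fix $s$ so large that
$\omega=4e^{-rs}<1$ and $2C_*\epsilon(\omega)\le1/4$. By \eqref{eq:Wt} and \eqref{eq:Lu}, we can
then fix $t_0\ge t_1$ such that, for $t\ge t_0+s$ and $x\in\R$,
\[
W(t-s,x)\le2e^{-rs}W(t,x),\qquad u(t,x)\le C_*e^{rs}u(t-s,x)+\frac\omega8,\qquad
2C_*\int_{t_0}^\infty S\le\frac18 .
\]
Let $t^*>t_0+s$. Let $Z_0$ and $Z$ be the suprema of $\max(1,\zeta)$ over $[t_0,t_0+s]\times\R$ and
$[t_0,t^*]\times\R$, respectively. For $t\in[t_0+s,t^*]$ and $x\in\R$ there are three cases.
\begin{itemize}
\item If $ZW(t,x)\ge2$, then $\zeta(t,x)\le1/W(t,x)\le Z/2$.
\item If $ZW(t,x)\le\omega$, then \eqref{eq:rep} gives $\zeta(t,x)\le Z_0+3Z/(16C_*)$.
\item If $\omega<ZW(t,x)<2$, then $ZW(t-s,x)\le\omega$, and \eqref{eq:rep} gives the previous bound
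at $(t-s,x)$. Hence $\zeta(t,x)\le2C_*\zeta(t-s,x)+Z/8\le2C_*Z_0+Z/2$.
\end{itemize}
Thus $Z\le4C_*Z_0$, whatever $t^*$. From now on $Z\ge1$ denotes a bound for $\zeta$ at all large
times. By \eqref{eq:tail}, $\kappa\le Z<\infty$.

\step{6}{conclusion}
Fix any large $t_0$, and let $t\to\infty$ with $ZW(t,x)\le\omega$. By \eqref{eq:WX},
$W(t_0,X_{t-t_0})\to0$ in probability, so $|X_{t-t_0}|\to\infty$ in probability. By
\eqref{eq:tail}, the expectation in \eqref{eq:rep} tends to $\kappa(t_0)$. Letting $t_0\to\infty$
and $\omega\to0$, we obtain
\be\label{eq:edge}
\lim_{w\to0}\ \limsup_{t\to\infty}\ \sup_{\{x,\ W(t,x)\le w\}}|\zeta(t,x)-\kappa|=0 .
\ee

It suffices to prove \eqref{eq:exact} along sequences $(t_n,x_n)$ with $t_n\to\infty$ and
$W(t_n,x_n)\to w\in[0,\infty]$. If $w=0$, then $u(t_n,x_n)\le ZW(t_n,x_n)\to0$.

If $0<w<\infty$, then for each $s>0$, \eqref{eq:Wt} and \eqref{eq:Lu} give
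\[
W(t_n-s,x_n)\to we^{-rs},\qquad
u(t_n,x_n)-\Theta\big(e^{rs}\Theta^{-1}(u(t_n-s,x_n))\big)\to0 .
\]
Let $n\to\infty$ and then $s\to\infty$. Using \eqref{eq:edge} and $\Theta^{-1}(v)\sim v$ at $0$, we
get $u(t_n,x_n)\to\Theta(\kappa w)$.

If $w=\infty$, we must show that $u(t_n,x_n)\to1$. For bounded $x_n$ this follows from
Theorem~\ref{th:rate}, so we may assume that $|x_n|\to\infty$. Then for any $A>0$ and large $n$
there are $t_n'<t_n$ with $t_n'\to\infty$ and $W(t_n',x_n)=A$. By the previous case,
$u(t_n',x_n)\to\Theta(\kappa A)$. Since $\Phi$ is increasing, Theorem~\ref{th:flat} gives
$\liminf u(t_n,x_n)\ge\Theta(\kappa A)$. We conclude by letting $A\to\infty$.\carre

\subsection{Proofs of the formulas of Section~\ref{sec:cases}}\label{sec:proofcases}

Let $\varphi=-\ln J$ and $x=|x_\lambda(t)|$. By Corollary~\ref{cor}, $\varphi(x)\sim rt$. Once
Hypothesis~\ref{H} is checked, Theorem~\ref{th:exact} gives
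\be\label{eq:level}
\varphi(x)=rt+\ln\frac{\kappa}{w_\lambda}+\ln\frac{q_t(x)}{J(x)}+o(1).
\ee
If $A$ is an event on which $y_i<z$ for all $i$, then \eqref{eq:q} gives
\be\label{eq:A}
q_t(x)\,Q_{t,x}(A)=\Pi_t[J(x-Y);A].
\ee

\paragraph*{\underline{Proof of \eqref{eq:alg}}}
Here $J(z)\le CJ(2z)$. So $\Gamma\le CJ$ and $|\varphi(y)|\le C\ln(2+|y|)$. Hence
Hypothesis~\ref{H} holds, and $t\le C\ln x$. Take $A=\{\sum|y_i|\le\sqrt x\}$. Under both $\Pi_t$
and $Q_{t,x}$, its complement has probability at most
\[
t\int\Gamma(y)\min(1,|y|/\sqrt x)\,dy .
\]
This tends to $0$ by dominated convergence, because $t\min(1,|y|/\sqrt x)\le C\ln(2+|y|)$. On $A$
we have $J(x-Y)\sim J(x)$ uniformly. So $q_t(x)\sim J(x)$, and \eqref{eq:alg} follows.

\paragraph*{\underline{Proof of \eqref{eq:wei} and \eqref{eq:log}}}
By concavity of $\varphi$, $\Gamma(y)=J(y)^2/J(2y)$ for large $|y|$. All the moments of $\Gamma$
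are thus finite, and Hypothesis~\ref{H} holds. Let $\theta=\varphi'(x)\to0$. In both examples $t$
is comparable to $x\theta$, so that $t=o(x)$, and $|\varphi''|\le C\theta/x$ on $[x/2,2x]$.

By \eqref{eq:dom}, $Q_{t,x'}[|Y|]\le Ct=o(x)$ for $x'\ge0$. So \eqref{eq:pi} and
Lemma~\ref{lem:lin} give $t^{-2}\pi_2(a,a')\to J(a)J(a')$ pointwise. As $\int aJ(a)\,da=0$,
dominated convergence yields
\[
Q_{t,x}[Y^2]=\int a^2\pi_1(a)\,da+\iint aa'\pi_2(a,a')\,da\,da'=o(t^2).
\]
Let $\tilde\Pi$ be the Poisson law with intensity $tJ(y)e^{\theta y}\mathbf 1_{\{|y|\le t\}}dy$. By
concavity, $J(y)e^{\theta|y|}\le J(y)J(x-|y|)/J(x)\le\Gamma(y)$ for $|y|\le t$. Hence
$\tilde\Pi[Y^2]=o(t^2)$ as well. Also $t\int_{|y|>t}\Gamma\to0$. Therefore, if $\epsilon_t\to0$
slowly enough, the event
\[
A=\{|Y|\le\epsilon_tt,\ |y_i|\le t\hbox{ for all }i\}
\]
has probability tending to $1$ under both $Q_{t,x}$ and $\tilde\Pi$. On $A$, Taylor's formula gives
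$J(x-Y)=J(x)\exp(\theta Y+o(t\theta^2))$. Furthermore,
\[
\ln\frac{\Pi_t[e^{\theta Y};A]}{\tilde\Pi(A)}
=t\int_{|y|\le t}J(y)(\cosh\theta y-1)\,dy-t\int_{|y|>t}J
=(1+o(1))\frac{m_2}2\,t\theta^2+o(1).
\]
By \eqref{eq:A}, $\ln(q_t(x)/J(x))=(1+o(1))m_2t\theta^2/2+o(1)$. We insert this in
\eqref{eq:level}, with $\theta\sim\alpha\beta^{1/\alpha}(rt)^{1-1/\alpha}$ in the first example
and $\theta\sim\alpha/\ln t$ in the second.\carre

\section{Discussion}

Three questions about \eqref{eq:1} have been addressed: how fast the level sets move, what the
solution looks like near them, and where exactly they are. The first two are answered for every
long-tailed kernel and every monostable $f$ with $f'(0)>0$. In particular, a weak Allee effect
changes neither the leading-order rate nor the flattening.

The rate is governed by $G$ rather than by $J$. The two have equivalent logarithms when a single
jump is essentially the cheapest way to travel far. In the example of Corollary~\ref{cor}(iii), two
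successive jumps are much cheaper than one, and the population arrives far earlier than the tail of
$J$ predicts.

The third question is answered only under Hypothesis~\ref{H}. It covers all the examples
of~\cite{Gar}, but we do not claim that it covers every log-convex kernel. Outside this class our
results locate the level sets only up to $o(t)$ in time.

The factor $1/t$ in \eqref{eq:exact} has a simple interpretation. In the linearized equation the
long jump may occur at any time in $[0,t]$ with the same weight. In \eqref{eq:1} the bulk of the
population saturates, so that only the early jumps matter. For compactly supported kernels, the
relation $e^{rt}p_t(x)\approx t$ formally gives Bramson's logarithmic delay, which was proved for
KPP nonlinearities in~\cite{Gra}. We do not know whether, in the KPP case, this relation locates
the level sets up to a bounded time shift for every kernel with a finite first moment.

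\end{document}
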